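\documentclass[11pt,leqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{maintheorem}{Main Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\R}{\mathbb{R}}
\newcommand{\w}{\omega}
\newcommand{\sub}{\subseteq}
\newcommand{\cf}{\mathrm{cf}}
\newcommand{\otp}{\mathrm{otp}}
\newcommand{\gch}{\ensuremath{\mathsf{GCH}}}
\newcommand{\zfc}{\ensuremath{\mathsf{ZFC}}}
\newcommand{\bspec}{\mathfrak{sp}(\mathrm{Borel})}

\begin{document}

\title[A short proof of Brian's theorem]{A short proof of Brian's theorem on the Borel partition spectrum}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Brian proved that if $0^\dagger$ does not exist and $\kappa$ is an uncountable cardinal of countable cofinality, then a partition of $\R$ into $\kappa$ Borel sets yields one into $\kappa^+$ Borel sets. We give a short proof directly from the covering lemma and $\square$, using neither Kurepa families nor Shelah's Strong Hypothesis.
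\end{abstract}

\maketitle

\section{Introduction}

The \emph{Borel partition spectrum} $\bspec$ consists of those uncountable cardinals $\kappa$ for which $\R$ splits into exactly $\kappa$ nonempty, pairwise disjoint Borel sets. Three facts about it form the background to this note.

\begin{enumerate}
\item Its least member is $\aleph_1$, and its greatest member is $\mathfrak c$.

\smallskip
\noindent Hausdorff's construction in \cite{Hausdorff} gives a partition of size $\aleph_1$, and the singletons give one of size $\mathfrak c$.
\smallskip

\item It contains every singular cardinal that is a limit of its members.

\smallskip
\noindent This is due to Brian \cite[Theorem 2.8]{BBP}.
\smallskip

\item It can be very irregular.

\smallskip
\noindent For instance, whenever $1 \in A \sub \w \setminus \{0\}$, it can be forced to equal $\{\aleph_n : n \in A\} \cup \{\aleph_\w,\aleph_{\w+1}\}$ \cite[Corollary 3.4]{BBP}.
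\end{enumerate}

In the models of (3), $\aleph_\w$ is always accompanied by $\aleph_{\w+1}$. Brian showed in \cite{Brian} that without large cardinals this cannot be avoided.

\begin{maintheorem}[Brian]
Let $\kappa$ be a singular cardinal of cofinality $\w$ that belongs to $\bspec$. If $0^\dagger$ does not exist, then $\kappa^+$ belongs to $\bspec$ as well.
\end{maintheorem}

Both proofs in \cite{Brian} need a cofinal Kurepa family of size $\kappa^+$. The family is obtained from $\square$ by a theorem of Todorcevic \cite[Theorem 7.6.26]{Todorcevic}. Its size is computed from Shelah's Strong Hypothesis, which in turn is derived from the covering lemma.

The proof below removes this intermediate layer. Apart from the Borel isomorphism theorem, it quotes only the classical fact that, if $0^\dagger$ does not exist, covering holds over an inner model of \gch\ and $\square$. The point is that we need not produce a well-behaved cofinal family of \emph{countable} sets. It is enough to cover the countable subsets of a set by \emph{smaller} sets, and then to induct on cardinality. The covering lemma supplies such sets as it stands, and a one-line recursion arranges them suitably.

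The closest earlier work is \cite[Sections 2 and 4]{BCP}. There Brian partitions completely metrizable spaces into Polish spaces by induction on weight, extending an argument of Brian and Miller \cite{BM}, and passes singular cardinals by means of the Strong Hypothesis and Jensen matrices. Our Lemma~\ref{lem:blocks} is a stripped-down form of that induction. The matrices of Section~\ref{sec:prelim} are weak relatives of Jensen matrices (see \cite{FM}, \cite{FS} and \cite[Section 7.6]{Todorcevic}), and recursion along a square sequence is a familiar device, used for example to build very good scales \cite{CFM}. The passage from $\R$ to $\R^\w$ is taken from \cite{Brian}. What we contribute is the shortcut: the covering sets of size $\aleph_1$ go straight into the recursion, so there are no intersections to count, no elementary submodels, and no need to know $\cf[\lambda]^\w$ in advance.

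Section~\ref{sec:prelim} contains the recursion and Section~\ref{sec:main} the induction, which finishes the proof. Section~\ref{sec:polish} records a topological consequence.

\section{Preliminaries: reducing matrices}\label{sec:prelim}

We write $S^\w$ for the set of functions $\w \to S$, and call it the \emph{power} of $S$. Finite sets count as countable. Cardinalities and cofinalities are computed in $V$ unless another model is named.

Let $S$ be an uncountable set. A \emph{reducing matrix} for $S$ is an array $\langle S_{\alpha,n} : \alpha < \theta,\ n < \w \rangle$ of subsets of $S$, with $\theta \leq |S|^+$ and every $|S_{\alpha,n}| < |S|$, such that the sets
$$E_\alpha \,=\, \textstyle\bigcup_{n<\w} (S_{\alpha,n})^\w$$
have the following properties.
\begin{itemize}
\item[(a)] $E_\beta \sub E_\alpha$ whenever $\beta < \alpha$.
\item[(b)] $E_\alpha \sub \bigcup_{\beta<\alpha} E_\beta$ whenever $\cf(\alpha) > \w$.
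\item[(c)] $\bigcup_{\alpha<\theta} E_\alpha = S^\w$.
\end{itemize}

For cardinals of countable cofinality, we build such a matrix from a square sequence. Recall that $\square_\lambda$ asserts the existence of sets $C_\alpha$, indexed by the limit ordinals $\alpha < \lambda^+$, such that
\begin{itemize}
\item[$\circ$] $C_\alpha$ is closed and unbounded in $\alpha$, and $\otp(C_\alpha) \leq \lambda$;
\item[$\circ$] $C_\gamma = C_\alpha \cap \gamma$ whenever $\gamma < \alpha$ is a limit point of $C_\alpha$.
\end{itemize}
The hypothesis on $0^\dagger$ enters only through the following classical result.

\begin{theorem}\label{thm:covering}
If $0^\dagger$ does not exist, there is an inner model $W$ of \zfc\ such that:
\begin{enumerate}
\item every uncountable set of ordinals is contained in a member of $W$ of the same cardinality;
\item $W$ satisfies \gch, and $\square_\lambda$ for each of its uncountable cardinals $\lambda$.
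\end{enumerate}
\end{theorem}
\begin{proof}
By the Dodd--Jensen covering lemmas \cite{DJ1,DJ2} (see also \cite{Mitchell}), clause (1) holds for the core model $K^{\mathrm{DJ}}$, for a model $L[U]$, or for a Prikry extension of $L[U]$. The first two satisfy \gch\ \cite{DJ0,Silver}. They satisfy $\square_\lambda$ for all $\lambda$ by results of Welch and Solovay, respectively, both of which are special cases of \cite{SZ}. Prikry forcing preserves cardinals and \gch, so it preserves (2).
\end{proof}

\begin{lemma}\label{lem:matrix}
If $0^\dagger$ does not exist, every uncountable set has a reducing matrix.
\end{lemma}
\begin{proof}
We may assume that the set is a cardinal $\lambda$. If $\cf(\lambda) > \w$, take $\theta = \lambda$ and $S_{\alpha,n} = \alpha$. Then (a) is clear, and (b) and (c) hold because a countable subset of an ordinal of uncountable cofinality is bounded.

Suppose $\cf(\lambda) = \w$, and fix uncountable cardinals $\lambda_0 < \lambda_1 < \cdots$ with supremum $\lambda$. Take $W$ from Theorem~\ref{thm:covering}, and put $\theta = (\lambda^+)^W \leq \lambda^+$. Since $W$ satisfies \gch, we can list as $\langle D_\alpha : \alpha < \theta \rangle$, with repetitions allowed, all subsets of $\lambda$ that lie in $W$ and have cardinality at most $\aleph_1$. By covering, each countable subset of $\lambda$ is contained in some $D_\alpha$.

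Let $\langle C_\alpha : \alpha < \theta \text{ a limit} \rangle$ witness $\square_\lambda$ in $W$. The two displayed properties of the sets $C_\alpha$ are absolute, so they hold in $V$. Put
$$C_{\alpha,n} \,=\, \{ \beta \in C_\alpha : \otp(C_\alpha \cap \beta) < \lambda_n \}.$$
These sets have size at most $\lambda_n$, increase with $n$, and have union $C_\alpha$. Now define
$$S_{0,n} = \emptyset, \qquad S_{\alpha+1,n} = S_{\alpha,n} \cup D_\alpha, \qquad S_{\alpha,n} = \bigcup_{\beta \in C_{\alpha,n}} S_{\beta,n} \ \text{ for limit } \alpha.$$
By induction on $\alpha$, we have $|S_{\alpha,n}| \leq \lambda_n$ and $S_{\alpha,n} \sub S_{\alpha,n+1}$.

(a) Clearly $E_\alpha \sub E_{\alpha+1}$. If $\alpha$ is a limit and $\beta \in C_\alpha$, then for all large $n$ we have $\beta \in C_{\alpha,n}$, hence $S_{\beta,n} \sub S_{\alpha,n}$. As $S_{\beta,n}$ increases with $n$, this gives $E_\beta \sub E_\alpha$. Since $C_\alpha$ is unbounded in $\alpha$, (a) follows by induction on $\alpha$.

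(b) Let $\cf(\alpha) > \w$ and $y \in (S_{\alpha,n})^\w$. For each $k$, choose $\beta_k \in C_{\alpha,n}$ with $y(k) \in S_{\beta_k,n}$. Since $\cf(\alpha) > \w$, some limit point $\gamma < \alpha$ of $C_\alpha$ lies above every $\beta_k$. Then $C_\gamma = C_\alpha \cap \gamma$, so every $\beta_k$ belongs to $C_{\gamma,n}$. Hence $y \in (S_{\gamma,n})^\w \sub E_\gamma$.

(c) The range of any $y \in \lambda^\w$ is contained in some $D_\alpha$, and then $y \in E_{\alpha+1}$.
\end{proof}

\section{A short proof of the main theorem}\label{sec:main}

Fix a singular cardinal $\kappa$ of cofinality $\w$. A \emph{block} is a set of the form
$$A^\w \setminus \textstyle\bigcup_{B \in \mathcal B} B^\w,$$
where $A$ is a countable subset of $\kappa$ and $\mathcal B$ is a countable family of arbitrary subsets of $\kappa$. Removing countably many further powers from a block leaves a block.

\begin{lemma}\label{lem:blocks}
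If $0^\dagger$ does not exist, then for every $S \sub \kappa$ the power $S^\w$ is a union of at most $\kappa^+$ pairwise disjoint blocks.
\end{lemma}
\begin{proof}
We use induction on $|S|$. If $S$ is countable, then $S^\w$ is itself a block. Otherwise, Lemma~\ref{lem:matrix} gives a reducing matrix $\langle S_{\alpha,n} : \alpha < \theta,\ n < \w \rangle$ for $S$. Let
$$Z_{\alpha,n} \,=\, (S_{\alpha,n})^\w \setminus \Big( \bigcup_{\beta<\alpha} E_\beta \,\cup \bigcup_{m<n} (S_{\alpha,m})^\w \Big).$$
Thus $y \in Z_{\alpha,n}$ exactly when $(\alpha,n)$ is the lexicographically first pair with $y \in (S_{\alpha,n})^\w$. These sets are pairwise disjoint, they cover $S^\w$ by (c), and there are at most $\kappa^+$ of them. So it suffices to split each into at most $\kappa^+$ blocks.

If $\cf(\alpha) > \w$, then $Z_{\alpha,n}$ is empty by (b). Otherwise $\alpha$ has a countable (possibly finite) cofinal subset $I$, and $\bigcup_{\beta<\alpha} E_\beta = \bigcup_{\beta \in I} E_\beta$ by (a). Hence $Z_{\alpha,n}$ is obtained from $(S_{\alpha,n})^\w$ by removing countably many powers. Since $|S_{\alpha,n}| < |S|$, the inductive hypothesis splits $(S_{\alpha,n})^\w$ into at most $\kappa^+$ blocks. Removing those powers from each of these blocks gives the required splitting of $Z_{\alpha,n}$.
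\end{proof}

The matching lower bound is the usual diagonal argument.

\begin{lemma}\label{lem:diagonal}
If $A_i \sub \kappa$ is countable for each $i < \kappa$, then $\bigcup_{i<\kappa} (A_i)^\w \neq \kappa^\w$.
\end{lemma}
\begin{proof}
Fix infinite cardinals $\kappa_n < \kappa$ with supremum $\kappa$. The set $\bigcup_{i<\kappa_n} A_i$ has size at most $\kappa_n$, so we may choose $y(n) \in \kappa$ outside it. Then $y$ belongs to no $(A_i)^\w$.
\end{proof}

\begin{proof}[Proof of the Main Theorem]
Let $\{P_\xi : \xi < \kappa\}$ be a partition of $\R$ into $\kappa$ nonempty Borel sets. Define a surjection $\pi : \R^\w \to \kappa^\w$ by letting $\pi(x)(n)$ be the unique $\xi$ with $x(n) \in P_\xi$. For countable $A \sub \kappa$, the set
$$\pi^{-1}[A^\w] \,=\, \big( \textstyle\bigcup_{\xi \in A} P_\xi \big)^\w$$
is Borel in $\R^\w$. Since $A^\w \setminus \bigcup_{B \in \mathcal B} B^\w = A^\w \setminus \bigcup_{B \in \mathcal B} (A \cap B)^\w$, it follows that the preimage of every block is Borel.

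By Lemma~\ref{lem:blocks}, $\kappa^\w$ has a partition into at most $\kappa^+$ nonempty blocks. Each block lies in the power of a countable set, so by Lemma~\ref{lem:diagonal} there are exactly $\kappa^+$ of them. Their preimages under $\pi$ partition $\R^\w$ into $\kappa^+$ nonempty Borel sets. A Borel isomorphism between $\R^\w$ and $\R$ \cite[Theorem 15.6]{Kechris} carries this partition to $\R$.
\end{proof}

\section{Partitions into Polish spaces}\label{sec:polish}

Give $\kappa$ the discrete topology and $\kappa^\w$ the product topology. The two lemmas of Section~\ref{sec:main} also recover the following result of \cite{BCP}, which drives the second proof in \cite{Brian}.

\begin{corollary}
If $0^\dagger$ does not exist and $\kappa$ is singular of cofinality $\w$, then the least size of a partition of $\kappa^\w$ into Polish spaces is $\kappa^+$.
\end{corollary}
\begin{proof}
Powers are closed, so a block is a $G_\delta$ subset of a Polish space $A^\w$, and is therefore Polish. Thus Lemma~\ref{lem:blocks} gives the upper bound. Every separable subspace of $\kappa^\w$ lies in the power of a countable set, so Lemma~\ref{lem:diagonal} gives the lower bound.
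\end{proof}

The square sequences cannot simply be dropped from this argument. Starting from a huge cardinal, \cite[Section 3]{BCP} obtains a ccc extension of a model of \gch\ in which $(\w_\w)^\w$ has no partition into at most $\aleph_{\w+1}$ Polish spaces. There covering holds over an inner model of \gch, namely the ground model, yet the conclusion of Lemma~\ref{lem:blocks} fails. Whether the conclusion of the Main Theorem can itself fail is asked in \cite[Section 3]{Brian}; we do not address that question.

\end{document}
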